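# Sharp worst-case and instance-wise bounds for the norm-minimization algorithm in convex vector optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ararat, Ulus and Umer introduced an outer approximation algorithm for convex vector optimization with $q$ objectives, and proved that a truncated modification of it terminates. We prove that the original algorithm terminates after $O(\varepsilon^{-(q-1)/2})$ cuts, for every norm and every order of the vertices. The exponent is optimal, and the constant does not depend on the norm. We also prove that, on every instance, the number of cuts is at most $O((\log(1/\varepsilon)/\log\log(1/\varepsilon))^{q-1})$ times the complexity of the best polyhedral $\varepsilon$-approximation. This factor is sharp in every dimension. For $q\le3$ it is the exact order of the competitive ratio against a smallest $\varepsilon$-solution. A variant of the algorithm satisfies both bounds for the total number of scalarizations.

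## 1. Setting and previous results

We use the assumptions of [1]. Let $q\ge2$, and let $C\subset\mathbb R^q$ be a pointed polyhedral convex cone with nonempty interior and dual cone $C^+$. Let $\mathcal X$ be a compact convex set with nonempty interior, and let $\Gamma:\mathcal X\to\mathbb R^q$ be continuous and $C$-convex. Put $K=\Gamma(\mathcal X)$. The *upper image* $P=K+C$ is closed and convex.

Fix any norm on $\mathbb R^q$, with unit ball $B$, dual norm $\|\cdot\|_*$ and Hausdorff distance $d_H$. Let $R$ be the radius of a ball containing $K$, and translate so that $K\subset RB$. A *finite weak $\varepsilon$-solution* is a finite set $\bar{\mathcal X}$ of weak minimizers such that
$$P\subset \operatorname{conv}\Gamma(\bar{\mathcal X})+C+\varepsilon B.$$
For $w\in C^+\setminus\{0\}$, write
$$h(w)=\min_{g\in K}w\cdot g,\qquad H(w)=\{y:w\cdot y\ge h(w)\}.$$

The *norm-minimizing scalarization* at $v$ minimizes $\|z\|$ subject to $x\in\mathcal X$ and $v+z-\Gamma(x)\in C$. Its dual maximizes $h(w)-w\cdot v$ over $w\in C^+$ with $\|w\|_*\le1$. Both optima are attained and equal $\operatorname{dist}(v,P)$ [1, Remark 4.1 and Proposition 4.2].

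If $v\notin P$, any optimal solutions, with $g=\Gamma(x)$, satisfy
$$0<\|z\|=h(w)-w\cdot v\le w\cdot(g-v)\le w\cdot z\le\|z\|.$$
Consequently
$$\|w\|_*=1,\qquad w\cdot g=h(w),\qquad w\cdot z=\|z\|,\qquad w\cdot(v+z-g)=0. \tag{1}$$

**Algorithm 1** of [1] starts from the intersection $O_0$ of the halfspaces $H(w)$ over the $J$ extreme rays of $C^+$. It examines the vertices of the current polyhedron $O_{k-1}$ in an arbitrary order. On finding a vertex $v_k$ with $\operatorname{dist}(v_k,P)>\varepsilon$, it makes the *cut* $O_k=O_{k-1}\cap H(w_k)$, where $w_k$ is a dual solution at $v_k$, and begins a new iteration. If there is no such vertex, it stops. The final polyhedron then lies in $P+\varepsilon B$, and the output is a finite weak $\varepsilon$-solution [1, Theorem 5.4].

The best previous results known to me are the following.

- **Termination.** The main theorem of [1], Theorem 7.3, proves termination of a modification, Algorithm 2, which truncates the outer approximations to a compact set. The truncation requires an upper bound for a convex maximization problem. The volume argument there gives $O(\varepsilon^{-q})$ cuts. Termination of Algorithm 1 is left unproved.
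- **Rates.** For a variant that projects onto a compact slice of $P$ and always cuts at a *farthest* vertex, Ararat, Ulus and Umer [2] bound the error after $k$ cuts by $O(k^{-1/(q-1)})$ for any norm, and by $O(k^{-2/(q-1)})$ for the Euclidean norm. Alshahrani extends the latter rate to inner-product norms [3] and to $\ell_p$ norms with $1<p<\infty$ [4]. These results retain the slice and the farthest-vertex rule, and their constants depend on the norm.
- **Other methods.** The exponent $2/(q-1)$ is classical for compact convex bodies [5, 6]. It is attained by Kamenev's adaptive methods [7, Chapter 8] and by related multiobjective methods [8, 9].
- **Instance-wise bounds.** For two objectives, Daskalakis, Diakonikolas and Yannakakis [10] prove that the Chord algorithm has competitive ratio $\Theta(\log(1/\varepsilon)/\log\log(1/\varepsilon))$. I know of no such bound for the algorithms of [1], and of no sharp analogue for $q\ge3$.

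## 2. New results

Let $N$ be the number of cuts made by Algorithm 1. All upper bounds below hold for every vertex order and every choice of optimal primal and dual solutions. Let $f_m$ be the number of $m$-dimensional faces of $C^+$, and put $f=\sum_{m=2}^q f_m$.

**Theorem 1 (worst case).** There is an absolute constant $c_0$ with the following properties.

**(a)** For every $\varepsilon>0$, Algorithm 1 terminates, and
$$N\le\sum_{m=2}^q f_m\,\bigl(c_0(1+R/\varepsilon)\bigr)^{(m-1)/2}. \tag{2}$$
In particular, $N\le(16c_0(1+R/\varepsilon))^{(q-1)/2}$ if $C=\mathbb R^q_+$.

**(b)** Suppose the algorithm is run with $\varepsilon=0$, and each cut satisfies $\operatorname{dist}(v_k,P)\ge\theta\, d_H(O_{k-1},P)$ for a fixed $\theta\in(0,1]$. Then
$$d_H(O_k,P)\le \frac{2c_0R}{\theta}\Bigl(\frac fk\Bigr)^{2/(q-1)}\qquad\text{for }k\ge f\,(2c_0)^{(q-1)/2}.$$

**(c)** If $K$ is a Euclidean ball, then for every cone and norm, every run makes $\Omega(\varepsilon^{-(q-1)/2})$ cuts. For $C=\mathbb R^q_+$, the Euclidean norm and a ball of radius $R$,
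$$N\ge\bigl(R/(16\varepsilon)\bigr)^{(q-1)/2}-q.$$

For the orthant, the bound is therefore optimal in $q$ and $\varepsilon$ simultaneously, up to the absolute constant in the base.

From now on, $c$ denotes a positive constant that depends only on $C$ and the norm, and may change from line to line. For a polyhedron $Q\subset\mathbb R^q$, let $\tau(Q)$ be the least number of polyhedra, each with at most $q$ facets, whose union is $\partial Q$. Thus $\tau(Q)$ is at most the size of any triangulation of $\partial Q$, with vertices at infinity allowed. Define
$$\tau_\varepsilon=\min\{\tau(Q):d_H(P,Q)\le\varepsilon\},\qquad
\lambda=\frac{\log(16+R/\varepsilon)}{\log\log(16+R/\varepsilon)}.$$
Let $\mathrm{OPT}_\varepsilon$ be the least cardinality of a finite weak $\varepsilon$-solution.

**Theorem 2 (every instance).**

**(a)** We have
$$N\le c\,\tau_\varepsilon\,\lambda^{q-1}\qquad\text{and}\qquad \tau_\varepsilon\le c\,\mathrm{OPT}_\varepsilon^{\lfloor q/2\rfloor}.$$
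In particular, $N\le c\,\mathrm{OPT}_\varepsilon\,\lambda^{q-1}$ for $q\in\{2,3\}$.

**(b)** Let $C=\mathbb R^q_+$, with any $q\ge2$ and any norm. For every sufficiently small $\varepsilon$ there is an instance with $R=\Theta(1)$, $\mathrm{OPT}_\varepsilon\le q$ and $\tau_\varepsilon=O(1)$ on which some vertex order makes $\Omega(\lambda^{q-1})$ cuts. On this instance, every vertex order makes $\Omega(\lambda)$ cuts.

The comparison in (a) is with the optimum at the same tolerance $\varepsilon$, and no smoothness is assumed.

Algorithm 1 also solves scalarizations at vertices that it does not cut. The next theorem controls the total number.

**Theorem 3 (all scalarizations).** The variant in Section 7 returns a finite weak $\varepsilon$-solution after solving at most
$$c\,\min\bigl\{(1+R/\varepsilon)^{(q-1)/2},\ \tau_\varepsilon\lambda^{q-1}\bigr\}$$
scalarizations in total. The same bound holds for the size of the solution.

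## 3. Cuts form packings

An *$\varepsilon$-cutting sequence* is a sequence of points $v_k\in O_{k-1}$ with $\operatorname{dist}(v_k,P)\ge\varepsilon$, together with optimal data $(g_k,z_k,w_k)$ as in (1), where $O_k=O_{k-1}\cap H(w_k)$. The points need not be vertices. We prove the upper bounds of Theorems 1(a) and 2(a) for all such sequences.

An *$\varepsilon$-packing* is a family of pairs $(p_i,w_i)$ with
$$p_i\in K+\varepsilon B,\qquad w_i\in C^+,\qquad \|w_i\|_*=1,\qquad w_i\cdot p_i=h(w_i)-\varepsilon, \tag{3}$$
whose *slacks* $s_{ij}=w_i\cdot(p_j-p_i)$ satisfy
$$s_{ij}+s_{ji}\ge\varepsilon\qquad(i\ne j). \tag{4}$$
By (3), all slacks are nonnegative.

There is no a priori bound on the points $v_k$, which is why [1] truncates. The following lemma shows that their unbounded part cancels when the cuts are grouped by faces of $C^+$.

**Lemma 4.** Fix an $\varepsilon$-cutting sequence and a face $G$ of $C^+$. Put $u_k=z_k/\|z_k\|$ and $p_k=g_k-\varepsilon u_k$. The pairs $(p_k,w_k)$ with $w_k\in\operatorname{relint}G$ form an $\varepsilon$-packing. There are no such pairs if $\dim G\le1$.

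*Proof.* Condition (3) follows from (1). Let $j<k$, with $w_j,w_k\in\operatorname{relint}G$.

The vector $v_k+z_k-g_k$ lies in $C$, so it defines a linear functional that is nonnegative on $G$. By (1), this functional vanishes at the relative interior point $w_k$. It therefore vanishes on all of $G$. Since $v_k\in H(w_j)$, we obtain
$$w_j\cdot(g_k-g_j)=w_j\cdot v_k-h(w_j)+w_j\cdot z_k\ge w_j\cdot z_k .$$
The left side is also nonnegative, because $g_k\in K$. As $0<\varepsilon/\|z_k\|\le1$, it is at least $\varepsilon\,w_j\cdot u_k$. Hence
$$s_{jk}=w_j\cdot(g_k-g_j)-\varepsilon\,w_j\cdot u_k+\varepsilon\ge\varepsilon,$$
which proves (4).

Finally, $w_k\neq0$ and $v_k\in O_0\setminus H(w_k)$. So $w_k$ does not lie on an extreme ray of $C^+$. ∎

## 4. The worst-case bound

We use Milman's theorem on $M$-ellipsoids ([11]; see [12, Chapter 7]):

> There is an absolute constant $\mu\ge1$ with the following property. For every origin-symmetric convex body $U$ in an $m$-dimensional space, there is an inner product, with unit ball $D$, such that $U$ and its polar $U^\circ$ can each be covered by at most $\mu^m$ translates of $D$.

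This is needed only to make $c_0$ absolute. With an arbitrary inner product, the proof below gives a constant that depends on the norm. Displacing contact points along their normals is the device of [5, 6, 7], and an auxiliary Euclidean structure is also used in [4].

**Lemma 5.** An $\varepsilon$-packing whose normals lie in a subspace $W$ of dimension $m\ge2$ has at most $(c_0(1+R/\varepsilon))^{(m-1)/2}$ members, where $c_0=(32\mu^6)^2$.

*Proof.* Apply Milman's theorem to $U=\{w\in W:\|w\|_*\le1\}$. Write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the resulting inner product and norm on $W$. A diameter of $U^\circ$ is covered by at most $\mu^m$ unit balls, so $U^\circ\subset\mu^mD$. Since $\max_{a\in U^\circ}\langle a,w_i\rangle=1$, we get $|w_i|\ge\mu^{-m}$.

Put $\rho=R+\varepsilon$ and $r=\sqrt{\varepsilon/\rho}\le1$. Define $a_i\in W$ by $\langle a_i,w\rangle=w\cdot p_i/\rho$ for all $w\in W$. Then $a_i\in U^\circ$. Consider the segments
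$$S_i=\{a_i-tw_i:1\le t\le2\}.$$
For $i\ne j$ and $t,t'\in[1,2]$, the inequality $|X+Y|^2\ge4\langle X,Y\rangle$ gives
$$|(a_i-tw_i)-(a_j-t'w_j)|^2\ge4\langle a_i-a_j,\,t'w_j-tw_i\rangle=\frac4\rho\,(t\,s_{ij}+t's_{ji})\ge4r^2 .$$

So the open right circular cylinders with axes $S_i$ and radius $r$ are pairwise disjoint. They lie in $U^\circ+2U+D$, which is covered by at most $\mu^{2m}$ translates of $4D$. Let $\omega_m$ be the volume of the Euclidean unit $m$-ball. For any $n$ members of the packing, comparing volumes gives
$$n\,\mu^{-m}\,\omega_{m-1}r^{m-1}\le\mu^{2m}4^m\omega_m .$$
Since $\omega_m\le2\omega_{m-1}$ and $m\le2(m-1)$, it follows that $n\le(32\mu^6/r)^{m-1}$. ∎

**Proof of Theorem 1.**

(a) The relative interiors of the faces partition $C^+$. Lemmas 4 and 5, with $W=\operatorname{span}G$, therefore bound the length of every $\varepsilon$-cutting sequence by the right side of (2). Each iteration examines finitely many vertices, so the algorithm terminates. For the orthant, $f\le2^q\le16^{(q-1)/2}$.

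(b) The numbers $\delta_k=d_H(O_k,P)$ are finite [1, Lemma 5.3] and nonincreasing. If $\delta_k>0$, the first $k$ cuts form a $\theta\delta_k$-cutting sequence. Thus
$$(k/f)^{2/(q-1)}\le c_0\bigl(1+R/(\theta\delta_k)\bigr).$$
When the left side is at least $2c_0$, rearranging gives the claim.

(c) By scaling, let $K$ be the Euclidean unit ball. Choose $a$ with $B\subset aK$, and put $\delta=a\varepsilon$. On termination, $O_N\subset P+\delta K$.

Let $u\in C^+$ be a Euclidean unit vector. The point $-(1+2\delta)u$ is not in $P+\delta K$. It therefore violates one of the $N+J$ inequalities $w\cdot y\ge-1$ that define $O_N$, where now $\|w\|_2=1$. This means $w\cdot u>(1+2\delta)^{-1}$. Hence $N+J$ spherical caps of angular radius $\vartheta<\pi/2$, with $\sin^2\vartheta\le4\delta$, cover $C^+\cap S^{q-1}$.

Such a cap has normalized measure at most $\frac12\sin^{q-1}\vartheta$; to see this, substitute $\sin\varphi=\sin\vartheta\sin\psi$ in $\int_0^\vartheta\sin^{q-2}\varphi\,d\varphi$. If $\sigma>0$ is the normalized measure of $C^+\cap S^{q-1}$, then
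$$N+J\ge2\sigma\,(4\delta)^{-(q-1)/2}.$$
For the orthant and the Euclidean norm, take $\sigma=2^{-q}$, $J=q$ and $a=1$. ∎

## 5. The instance-wise bound

We transfer a packing to the boundary of an arbitrary approximating polyhedron and count it one simplex at a time. A related use of the flags of approximating polytopes appears in Hilbert geometry [13].

The main estimate concerns tangent planes of a bounded convex function on a cube. It is a higher-dimensional form of the $\log/\log\log$ phenomenon of [10].

**Lemma 6.** Let $d\ge1$, $0<\eta\le1$ and $\Lambda\ge16$. Let $x^1,\dots,x^n\in[0,1]^d$, and let $\ell_1,\dots,\ell_n$ be affine functions whose partial derivatives have absolute value at most $\Lambda$. Suppose that

1. $\ell_i\le1$ on $[0,1]^d$, and $\ell_i(x^i)\ge0$;
2. the numbers $E_{ij}=\ell_j(x^j)-\ell_i(x^j)$ are nonnegative, and $E_{ij}+E_{ji}\ge\eta$ for $i\ne j$.

Then $n=O_{d,\eta}\bigl((\log\Lambda/\log\log\Lambda)^d\bigr)$.

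*Proof.* Put $L=\log\Lambda$. By splitting the family into $2^d$ parts and reflecting coordinates, we may assume that all $x^i$ lie in $[0,\frac12]^d$.

Let $a^i=\nabla\ell_i$. Increasing the $r$th coordinate of $x^i$ by $\frac12$, or decreasing it to $0$, keeps the point in the cube. So condition 1 gives
$$a^i_r\le2,\qquad -a^i_rx^i_r\le1 .$$
Define
$$b^i_r=2-a^i_r\ge0,\qquad \xi^i_r=x^i_r+1/\Lambda,\qquad t^i_r=-\log\xi^i_r\in[0,L],$$
$$\beta_i=b^i\cdot\xi^i,\qquad F_i=\ell_i(x^i)-2\sum_rx^i_r\in[-d,1].$$
We have $b^i_r\xi^i_r=2\xi^i_r-a^i_rx^i_r-a^i_r/\Lambda\le4$, so $\beta_i\le4d$. Direct substitution gives
$$E_{ij}=F_j-F_i+b^i\cdot(\xi^j-\xi^i). \tag{5}$$
Adding the same identity with $i$ and $j$ exchanged yields
$$\eta\le(\beta_i+\beta_j)\bigl(\exp\|t^i-t^j\|_\infty-1\bigr)\qquad(i\neq j). \tag{6}$$
In particular, the points $t^i$ are $\log(1+\eta/(8d))$-separated. So each unit cell $\nu+[0,1)^d$, with $\nu\in\{0,\dots,\lfloor L\rfloor\}^d$, contains $O_{d,\eta}(1)$ of them.

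Call an index $i$ *flat* if $\beta_i\le L^{-1/2}$, and *steep* otherwise.

*Flat indices.* By (6), their points are separated by at least $\log(1+\eta\sqrt L/2)\ge\frac\eta4\log L$. There are thus $O_{d,\eta}((L/\log L)^d)$ flat indices.

*Steep indices.* Partition the cells into maximal chains $\nu,\ \nu+2\mathbf 1,\ \nu+4\mathbf 1,\dots$, where $\mathbf 1=(1,\dots,1)$. The first index of a chain has a coordinate at most $1$, so there are at most $2d(L+1)^{d-1}$ chains.

Suppose that $i$ is steep and $t^j$ lies in a later cell of the same chain as $t^i$. Then $t^j_r\ge t^i_r+1$, and hence $\xi^j_r\le\xi^i_r/2$, for every $r$. By (5) and $E_{ij}\ge0$,
$$F_j-F_i\ge\frac{\beta_i}2>\frac1{2\sqrt L}.$$
All $F_i$ lie in $[-d,1]$, so at most $1+2(d+1)\sqrt L$ cells of a chain contain steep points. The number of steep indices is therefore $O_{d,\eta}(L^{d-1/2})$, which is $O_{d,\eta}((L/\log L)^d)$. ∎

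**Lemma 7.** If $Q$ is a polyhedron with $d_H(P,Q)\le2\varepsilon$, then every $\varepsilon$-packing has at most $c\,\tau(Q)\lambda^{q-1}$ members.

*Proof.* Fix $\bar e$ with $\bar e+B\subset C$, and put $\kappa=\|\bar e\|$. Then $1\le w_i\cdot\bar e\le\kappa$ for all $i$. Closed convex sets at finite Hausdorff distance have the same recession cone, so $Q+C=Q$.

*Moving the packing to $\partial Q$.* Since $p_i\in Q+3\varepsilon B$, we have $p_i+3\varepsilon\bar e\in Q$. Since $Q\subset P+2\varepsilon B$, (3) gives
$$w_i\cdot(y-p_i)\ge-\varepsilon\qquad(y\in Q). \tag{7}$$
Hence $t_i=\min\{t:p_i+t\bar e\in Q\}$ lies in $[-\varepsilon,3\varepsilon]$, and $y_i=p_i+t_i\bar e$ lies in $\partial Q$. Define
$$\ell_i(y)=\frac34-\frac{w_i\cdot(y-p_i)}{4\varepsilon\;w_i\cdot\bar e}.$$
This function is $1/(4\varepsilon)$-Lipschitz, and by (7) it is at most $1$ on $Q$. Moreover,
$$\ell_i(y_i)=\frac34-\frac{t_i}{4\varepsilon}\ge0,\qquad
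\ell_j(y_j)-\ell_i(y_j)=\frac{s_{ij}}{4\varepsilon\;w_i\cdot\bar e}\ge\frac{s_{ij}}{4\varepsilon\kappa}. \tag{8}$$

*Covering by images of cubes.* Put $d=q-1$. All the $y_i$ lie in a cube $Z$ of diameter at most $c(R+\varepsilon)$. The set $\partial Q\cap Z$ is a union of at most $\tau(Q)$ polytopes, each of dimension at most $d$ and with at most $3q$ facets. Each of these has $O_q(1)$ vertices, so it is a union of $O_q(1)$ affine images of the standard $d$-simplex.

The standard $d$-simplex is a finite union of parallelotopes. Indeed, at any of its points, discard one positive barycentric coordinate and use the other $d$ as coordinates. A small box around the point, intersected with the nonnegative orthant, is a parallelotope inside the simplex and a relative neighborhood of the point. Compactness gives a finite cover.

Thus $\partial Q\cap Z$ is a union of $O_q(\tau(Q))$ sets $A([0,1]^d)$, where each map $A$ is affine.

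*Counting.* Fix such a map $A$, and choose a preimage $x^i\in[0,1]^d$ of each $y_i$ in $A([0,1]^d)$. By (4) and (8), these points and the functions $\ell_i\circ A$ satisfy the hypotheses of Lemma 6, with $\eta=1/(4\kappa)$ and $\Lambda=c(16+R/\varepsilon)$. So $A([0,1]^d)$ accounts for at most $c\lambda^d$ indices. Summing over the maps proves the lemma. ∎

**Proof of Theorem 2(a).** By Lemma 4, an $\varepsilon$-cutting sequence splits into at most $f$ packings. Lemma 7, applied to a polyhedron attaining $\tau_\varepsilon$, gives the first inequality.

For the second, let $\bar{\mathcal X}$ be a smallest finite weak $\varepsilon$-solution and put $Q=\operatorname{conv}\Gamma(\bar{\mathcal X})+C$. Then $d_H(P,Q)\le\varepsilon$. The cone in $\mathbb R^{q+1}$ generated by $\Gamma(\bar{\mathcal X})\times\{1\}$ and $C\times\{0\}$ is pointed. It is the cone over a $q$-polytope with $n\le\mathrm{OPT}_\varepsilon+c$ vertices.

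Pulling the vertices triangulates the boundary of this polytope as the boundary complex of a simplicial polytope with $n$ vertices. By the upper bound theorem [14], this complex has $O_q(n^{\lfloor q/2\rfloor})$ maximal simplices. Intersect the cones over these simplices with the hyperplane at height $1$. The resulting polyhedra have at most $q$ facets each, and their union is $\partial Q\times\{1\}$. ∎

## 6. Sharpness: proof of Theorem 2(b)

Throughout this section, $\varepsilon$ is sufficiently small in terms of $q$ and the norm.

**The instance.** Let $d=q-1$, and let $e_1,\dots,e_q$ be the standard basis. Put $\alpha=4\|e_q\|_*$ and $\beta=1/(d\|e_q\|)$. Let $m$ be the largest integer with $m^{2m}\le\varepsilon^{-1/2}$, and set
$$T_a=m^{2(a-m-1)}\qquad(a=1,\dots,m).$$
Then $\sqrt\varepsilon\le T_a\le m^{-2}$ and $T_{a+1}=m^2T_a$. On $\mathbb R^d_+$, define
$$F(x)=\alpha\varepsilon\Bigl(1-\sum_{r=1}^dx_r\Bigr)^{+}+\frac{\beta\varepsilon}{m}\sum_{r=1}^d\sum_{a=1}^m\Bigl(1-\frac{x_r}{3dT_a}\Bigr)^{+}.$$
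Take $\mathcal X=[0,1]^d$ and $\Gamma(x)=(x,F(x))$. We keep these coordinates, without translating. We may take $R=\Theta(1)$, and then $m=\Theta(\lambda)$.

The function $F$ is convex and nonincreasing in each coordinate. It is unchanged when coordinates exceeding $1$ are replaced by $1$. Also $F(0)=(\alpha+d\beta)\varepsilon$ and $F(\mathbf 1)=0$. Hence
$$P=\{(x,y):x\ge0,\ y\ge F(x)\},\qquad O_0=\mathbb R^q_+ .$$

**The optimum is small.** We have
$$P\subset Q:=\Bigl\{(x,y)\ge0:\ \alpha\varepsilon\sum_rx_r+y\ge\alpha\varepsilon\Bigr\}=\operatorname{conv}\{e_1,\dots,e_d,\alpha\varepsilon e_q\}+C.$$
Each vertex $(x,y)$ of $Q$ is within $d\beta\varepsilon\|e_q\|=\varepsilon$ of $\Gamma(x)$. Every $x\in\mathcal X$ is a weak minimizer, because $F$ is nonincreasing. So the origin and the $d$ unit vectors form a finite weak $\varepsilon$-solution. Thus $\mathrm{OPT}_\varepsilon\le q$, and $\tau_\varepsilon=O(1)$ by part (a).

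**Claim A.** *If $0\le x_r\le dT_m$ for all $r$, then $\operatorname{dist}((x,0),P)>\varepsilon$.*

We have $\sum_rx_r\le d^2/m^2\le\frac12$. The inequality defining $Q$ therefore gives
$$\operatorname{dist}((x,0),P)\ge\frac{\alpha\varepsilon/2}{\|(\alpha\varepsilon,\dots,\alpha\varepsilon,1)\|_*}=(2+o(1))\varepsilon .$$

**Claim B.** *Suppose a cut is made at $v=(x,y)\ge0$, and $x_r\le dT_a$ for some $r$ and $a$. Then the cut keeps every point $(\xi,0)\ge0$ with $\xi_r\ge m^2T_a$.*

We have $\|z\|=\operatorname{dist}(v,P)\le F(0)\|e_q\|=o(T_1)$. So the point $v+z=(x',y')\in P$ satisfies $x'_r\le2dT_a$.

The normal $w\ge0$ has positive last coordinate, since otherwise $h(w)=0\le w\cdot v$. Rescale it so that $w=(u,1)$. By (1), $x'$ minimizes $u\cdot x+F(x)$ over $\mathbb R^d_+$.

Now increase $x'_r$ slightly. No summand of $F$ increases, and the summand indexed by $(r,a)$ decreases at rate $\beta\varepsilon/(3dmT_a)$. Minimality gives $u_r\ge\beta\varepsilon/(3dmT_a)$. Since $m$ is large,
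$$w\cdot(\xi,0)\ge u_r\xi_r\ge\frac{\beta\varepsilon m}{3d}\ge F(0)\ge h(w).$$
This proves Claim B.

**An order with at least $m^d$ cuts.** For $\mathbf a\in\{1,\dots,m\}^d$, put $y^{\mathbf a}=(T_{a_1},\dots,T_{a_d},0)$. List the indices $\mathbf a$ by nondecreasing coordinate sum. We make one cut for each index, maintaining the following invariant: just before step $\mathbf a$, the current polyhedron $O$ contains $y^{\mathbf a}$ and all later points $y^{\mathbf b}$. This holds initially.

At step $\mathbf a$, choose a vertex $v=(x,0)$ of the nonempty face $O\cap\{y=0\}$ that minimizes $\sum_rx_r/T_{a_r}$ on this face. Comparison with $y^{\mathbf a}$ gives $x_r\le dT_{a_r}$ for all $r$. By Claim A, $\operatorname{dist}(v,P)>\varepsilon$. In particular, $v$ has not been examined before, since it would have been cut off. Examine it first, so that the algorithm cuts at $v$.

Every later index $\mathbf b$ has $b_r>a_r$ for some $r$. By Claim B, $y^{\mathbf b}$ survives the cut. The invariant is preserved, and so $N\ge m^d=\Omega(\lambda^{q-1})$.

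**Every order makes at least $m$ cuts.** Suppose that $O$ contains $y^{(a,\dots,a)}$. By Claim A, the algorithm cannot stop. Since $O+C=O$, no vertex of $O$ lies in $y^{(a,\dots,a)}+(C\setminus\{0\})$. So every vertex has $x_r\le T_a$ for some $r$. If $a<m$, Claim B shows that the next cut keeps $y^{(a+1,\dots,a+1)}$. By induction, $N\ge m$. ∎

## 7. Counting all scalarizations: proof of Theorem 3

The following variant tests vertices against the inner approximation, as in [15]. It combines inner and outer steps in the spirit of Kamenev's self-dual methods [16]. The worst-case order is also attainable by the nonadaptive constructions of [5, 6]. The new feature is that the instance-wise bound holds at the same time.

Start with $O=O_0$, and let $\bar{\mathcal X}$ consist of the solutions of the $J$ weighted-sum problems that define $O_0$. Write $I=\operatorname{conv}\Gamma(\bar{\mathcal X})+C$. While $O$ has a vertex $v$ with $\operatorname{dist}(v,I)>\varepsilon$, choose any such vertex and solve the norm-minimizing scalarization at $v$. Then do one of the following.

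- **Cut.** If $\operatorname{dist}(v,P)\ge\varepsilon/2$, replace $O$ by $O\cap H(w)$, where $w$ is the dual solution.
- **Insert.** Otherwise, choose $u\in C^+$ with $\|u\|_*=1$ and $\min_{y\in I}u\cdot y-u\cdot v=\operatorname{dist}(v,I)$. Add a minimizer of $u\cdot\Gamma$ over $\mathcal X$ to $\bar{\mathcal X}$.

The vector $u$ exists by duality for the distance to $I$. Computing $u$ and $\operatorname{dist}(v,I)$ uses only the stored objective vectors, with no access to $\Gamma$ or $\mathcal X$.

*Correctness.* All members of $\bar{\mathcal X}$ solve weighted-sum problems, so they are weak minimizers [1, Proposition 3.7]. The polyhedron $O$ is the convex hull of its vertices plus $C$. On termination we therefore have $P\subset O\subset I+\varepsilon B$.

*Cuts.* These form an $(\varepsilon/2)$-cutting sequence. By Lemma 4, they split into at most $f$ packings with parameter $\varepsilon/2$.

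*Insertions.* Let $v_k$, $u_k$ and $g_k$ be the vertex, weight and new objective vector of the $k$th insertion. Then
$$u_k\cdot g_k=h(u_k)\le u_k\cdot v_k+\operatorname{dist}(v_k,P)<u_k\cdot v_k+\varepsilon/2 .$$
For $j<k$, the point $g_j$ already lies in $I$, so $u_k\cdot g_j>u_k\cdot v_k+\varepsilon$.

Choose $b_k\in B$ with $u_k\cdot b_k=1$, and put $p_k=g_k-\frac\varepsilon2b_k$. For $j<k$,
$$u_k\cdot(p_j-p_k)=u_k\cdot(g_j-g_k)+\frac\varepsilon2(1-u_k\cdot b_j)>\frac\varepsilon2 .$$
So the pairs $(p_k,u_k)$ form one more $(\varepsilon/2)$-packing.

*Total.* Apply Lemmas 5 and 7 to these packings, with $\varepsilon/2$ in place of $\varepsilon$. Lemma 7 then allows any $Q$ with $d_H(P,Q)\le\varepsilon$, and $\lambda$ changes by a bounded factor. Each packing thus has size at most
$$c\min\bigl\{(1+R/\varepsilon)^{(q-1)/2},\ \tau_\varepsilon\lambda^{q-1}\bigr\}.$$
The initialization costs $J$ scalarizations, a cut costs one, and an insertion costs two. ∎

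## 8. Scope of the results

**Other algorithms.** The upper bounds were proved for arbitrary cutting sequences, so they apply beyond Algorithm 1.

1. The cuts in the main loop of Algorithm 2 of [1] form an $\varepsilon$-cutting sequence. The bounds of Theorems 1(a) and 2(a) therefore hold for it. This strengthens [1, Theorem 7.3] directly.

2. The algorithm analyzed in [2, 4] projects onto a compact convex slice $A$ of $P$. The packing assertion of Lemma 4 and Lemma 5 hold verbatim with $K=P=A$, $C=\{0\}$ and $G=\mathbb R^q$. If $A$ lies in a ball of radius $R_A$, there are at most $(c_0(1+R_A/\varepsilon))^{(q-1)/2}$ cuts in its main loop. As in Theorem 1(b), the rate $O(k^{-2/(q-1)})$ follows for every norm, including $\ell_1$ and $\ell_\infty$.

3. The primal algorithm of Löhne, Rudloff and Ulus [17] solves $\min\{t:v+t\bar e\in P\}$ for a fixed $\bar e\in\operatorname{int}C$. Take the norm with unit ball $(\bar e-C)\cap(C-\bar e)$. If $v+z\in P$, then $v+\|z\|\bar e\in P$. Also $\|\bar e\|=1$, and $\|w\|_*=w\cdot\bar e$ on $C^+$. For $v\notin P$, its primal and dual solutions therefore solve the norm-minimizing problem and its dual. So the bounds of Theorems 1(a) and 2(a) hold for that algorithm, in the version that updates the polyhedron after each cut.

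**Compactness cannot be weakened to boundedness of the problem.** Let $C=\mathbb R^3_+$, let $\Gamma$ be the identity, and let
$$\mathcal X=P=\{y\ge0:\ y_1+y_2\ge1+\exp(-y_3)\}.$$
Then $P\subset O_0=C$, so the problem is bounded in the sense of [1]. All scalarizations required by Algorithm 1 are solvable.

A cut normal $w$ attains its infimum on $P$. If $w_3=0$ and $w_1,w_2>0$, the infimum $\min(w_1,w_2)$ is not attained. Coordinate normals cut nothing. So every cut has $w_3>0$, and every $O_k$ contains $(0,0,t)$ for large $t$. Hence Algorithm 1 never stops when $\varepsilon<1/\|(1,1,0)\|_*$.

**What is not claimed.** As in [1], scalarizations are solved exactly. We count cuts and scalarizations, not the arithmetic cost of vertex enumeration. For $q\ge4$, the instance-wise bound is linear in $\tau_\varepsilon$, and we do not claim that it is linear in $\mathrm{OPT}_\varepsilon$.
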